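# Fixed Offset Hashing by Rejection Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Pettie and Wan proved that an insertion into any fixed offset hash table at load factor $1-\epsilon$ takes at most $1+2\epsilon^{-2}$ probes in expectation. We give a self-contained one-page proof of the slightly stronger bound $2\epsilon^{-2}$. One application of rejection sampling replaces their potential function, double count and recurrence. The proof shows that the number of occupied slots in any fixed set obeys the usual Chernoff upper-tail bound.

## 1. The result

A *fixed offset hash table* has slots $\mathbb Z_n$ and is specified by a permutation $r_0,\dots,r_{n-1}$ of $\mathbb Z_n$. A key with hash value $a$ probes $a+r_0,\ a+r_1,\dots$ and takes the first empty slot. Hash values are independent and uniform. The *cost* of an insertion is its number of probes.

**Theorem.** *Fix any offset permutation and any $0\le t<n$. Put $\alpha=t/n$ and $\epsilon=1-\alpha$. The cost $C$ of the $(t+1)$th insertion satisfies $\Pr[C>k]\le(\alpha e^{\epsilon})^k$ for every integer $k\ge1$, and*

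$$
\mathbb E\,C\ \le\ \frac1{1-\alpha e^{\epsilon}}\ \le\ \frac{2}{\epsilon^2}.
$$

**Previous results.** For linear probing ($r_i=i$), Knuth [8] showed that the expected cost tends to $\frac12(1+\epsilon^{-2})$ as $n\to\infty$. So the order $\epsilon^{-2}$ cannot be improved.

For arbitrary offsets, Kuszmaul and Xi [9] proved constant expected cost up to load $0.089$, and Guo, Pettie and Wan [4] extended this to load $0.3574$. Zamir [12] proved $O(\epsilon^{-2}\log n)$. For quadratic probing in particular, with $n$ prime and $\epsilon>1/\sqrt{\log n}$, Hu et al. [6] proved $\epsilon^{-(1+o(1))}$.

The best general bound is $1+2\epsilon^{-2}$, due to Guo, Pettie and Wan [5]. To my knowledge, theirs is the only earlier proof of an $O(\epsilon^{-2})$ bound for all offsets.

**What is new.** The contribution is a simpler proof, valid for every $n$, every load and every offset permutation. The small numerical gain is a by-product.

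The idea is to bias the input by a factor $z$ for each slot of a set $S$ that it occupies. By rejection sampling, the biased input is a subsequence of a *uniform* input that is on average $z$ times as long. So the bias raises the expected occupancy of $S$ by at most a factor $z$. Integrating this inequality gives the Chernoff bound.

## 2. The proof

For a sequence $A$ of hash values, let $T(A)$ be the set of occupied slots after inserting $A$ into the empty table. A key arriving at a full table is discarded, so $A$ may have any length. We use two basic facts.

**Symmetry.** *If $B$ is uniform in $\mathbb Z_n^m$, each slot lies in $T(B)$ with probability at most $m/n$.*

Shifting all hash values by a constant shifts $T(B)$ by that constant. So the $n$ probabilities are equal, and their sum is at most $m$.

**Monotonicity.** *If $A$ is a subsequence of $B$, then $T(A)\subseteq T(B)$.*

Build the two tables side by side. Inserting a key only into the second preserves the inclusion. Suppose a key is inserted into both and takes slot $s$ in the first. Its earlier probes are then occupied in both tables, so in the second table it takes $s$ unless $s$ is already occupied. Again the inclusion is preserved.

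The theorem is trivial for $t=0$, so let $t\ge1$. Fix a set $S$ of $k$ slots and write
$$X(A)=|S\cap T(A)|.$$
Changing one entry of $A\in\mathbb Z_n^t$ changes $X(A)$ by at most $1$. Indeed, by monotonicity, the old and new sets of $t$ occupied slots both contain the $t-1$ slots occupied when that entry is deleted.

**Lemma.** *Let $z\ge1$, and draw $A\in\mathbb Z_n^t$ with probability proportional to $z^{X(A)}$. Then $\mathbb E\,X(A)\le z\alpha k$.*

*Proof.* We generate $A$ one entry at a time. Given the prefix $P$ generated so far, the next entry must equal $b$ with probability proportional to
$$
w(b)=\sum_{R}z^{X(PbR)},
$$
where $R$ runs over all ways to complete $Pb$ to length $t$. Changing $b$ changes each term by at most a factor $z$. Hence $w(b)/\max w\ge 1/z$ for every $b$.

Take independent uniform variables $b_1,b_2,\ldots\in\mathbb Z_n$ and $u_1,u_2,\ldots\in[0,1]$. Cut the stream of pairs $(b_j,u_j)$ into blocks, ending a block whenever $u_j\le1/z$. For $i=1,\dots,t$, let the $i$th entry of $A$ be the first $b_j$ in block $i$ that passes the test
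$$
u_j\le \frac{w(b_j)}{\max w},
$$
with $w$ computed from the current prefix.

The last pair of a block always passes, so a block never ends before a value is accepted. This is therefore ordinary rejection sampling, with fresh randomness for each entry. Each trial accepts the value $b$ with probability $w(b)/(n\max w)$, which is proportional to $w(b)$. So $A$ has the required distribution.

Let $N$ be the total length of the first $t$ blocks, so that $A$ is a subsequence of $B=(b_1,\dots,b_N)$. Each block has mean length $z$, so $\mathbb EN=zt$. Moreover, $N$ depends only on the $u_j$, so given $N$ the sequence $B$ is uniform. Monotonicity and symmetry give
$$
\mathbb E\,X(A)\ \le\ \mathbb E\,X(B)\ \le\ \frac{k\,\mathbb EN}{n}\ =\ z\alpha k.\qquad\blacksquare
$$

*Proof of the theorem.* Let $G(z)=n^{-t}\sum_{A\in\mathbb Z_n^t}z^{X(A)}$ be the generating function of $X$ for a uniform input. The expectation in the lemma equals $zG'(z)/G(z)$. So the lemma says that $(\ln G)'(z)\le\alpha k$ for $z\ge1$. Since $G(1)=1$,
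$$
G(z)\le e^{\alpha k(z-1)}\qquad(z\ge1). \tag{1}
$$
Markov's inequality at $z=1/\alpha$ now gives, for a uniform input,
$$
\Pr[\text{all of }S\text{ is occupied}]\ \le\ \alpha^k\,G(1/\alpha)\ \le\ (\alpha e^{\epsilon})^k .
$$

We always have $C\le n$. For $k\le n$, the event $C>k$ says that the first $k$ probes of the new key are all occupied. These form a $k$-set independent of the table, so $\Pr[C>k]\le(\alpha e^\epsilon)^k$. Finally, $1-\alpha e^\epsilon=\int_0^\epsilon xe^x\,dx\ge\epsilon^2/2$, and therefore
$$
\mathbb E\,C=\sum_{k\ge0}\Pr[C>k]\ \le\ \frac1{1-\alpha e^\epsilon}\ \le\ \frac2{\epsilon^2}.\qquad\blacksquare
$$

## 3. Comparison and credit

Symmetry, monotonicity and the reduction to the probability that a fixed set is full are all used in [5]. Symmetry and monotonicity also appear in [6]. The difference lies in the main step, which bounds that probability. In [5] this step has four parts:

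1. Define a potential on prefixes of the input (a Doob martingale) and establish the properties of its increments.
2. Introduce the families of inputs that still fill $S$ after their $i$th entry is deleted, and show that the increments cancel on each family.
3. Double count the total change of potential to obtain a recurrence between consecutive loads.
4. Run the recurrence backwards from the almost full table and estimate the resulting product.

Here the step consists of one coupling and the integration of a constant. There is no martingale, cancellation, recurrence or product to estimate, and no concentration theorem is invoked. The exponent also gets an explanation: $\alpha e^{1-\alpha}$ is the familiar Chernoff rate for a count of mean $\alpha k$ to reach $k$.

The general techniques have precedents, although no cited result is used in Section 2.

- Rejection sampling is due to von Neumann [10].
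- Integrating a bound on the logarithmic derivative of a generating function is in the style of Herbst's argument; see [2].
- Comparing a reweighted measure with a denser product measure is familiar from the random-cluster model [3]. Vanneuville [11] similarly replaced differential inequalities by a stochastic comparison in percolation.
- The closest general inequality I know is due to Alon et al. [1]. Using the entropy method, they bound the upper tail of a monotone Lipschitz function of independent bits in terms of its mean at a higher density.

## 4. Two remarks

Neither remark is needed for the theorem.

**The whole upper tail.** Put $\mu=\alpha k$, the mean of $X$ for a uniform input. Markov's inequality and (1) at $z=1+\delta$ give, for every set $S$ and every $\delta>0$,
$$
\Pr[X\ge(1+\delta)\mu]\le\left(\frac{e^\delta}{(1+\delta)^{1+\delta}}\right)^{\mu}.
$$
This is exactly the textbook bound for independently occupied slots.

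**The base $\alpha e^\epsilon$ is optimal.** In linear probing, the first $k$ probes form an interval. For $k<n$, exactly $(k+1)^{k-1}$ sequences of $k$ hash values from this interval fill it; these are the parking functions of Konheim and Weiss [7]. By monotonicity, further keys cannot leave a slot of the interval empty. Counting only inputs in which exactly $k$ keys hash into the interval gives
$$
\Pr[C>k]\ \ge\ \binom tk\frac{(k+1)^{k-1}}{n^k}\Bigl(1-\frac kn\Bigr)^{t-k}.
$$
Fix $k$ and let $n\to\infty$ with $t/n\to\alpha\in(0,1)$. The right side tends to $(\alpha e^{-\alpha})^k(k+1)^{k-1}/k!$, which is $\Theta(k^{-3/2})\,(\alpha e^{\epsilon})^k$ by Stirling's formula. So the tail bound in the theorem fails with any smaller base.
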